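\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Kbar}{\overline{\mathcal{K}}}
\newcommand{\g}{\mathfrak{q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otr}{\operatorname{otr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Trivalent Top-Weight Classes in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\M_{g,n}$ has nonzero top-weight
cohomology in the middle degree for every genus $g$ and every $n\ge6$.
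Equivalently, the moduli space of tropical curves has nonzero rational
homology in its top dimension. Our lower bound for the rank does not
depend on $g$ and is asymptotic to one twelfth of the rank in genus zero.
We also show that the divisor of hyperplane sections of K3 surfaces
defines such a class for $g=10$ and $n=0$.
\end{abstract}

\maketitle

\section*{Introduction}

Chan, Galatius, and Payne \cite{cgp1,cgp2} identified the top-weight
cohomology of $\M_{g,n}$ with the homology of the moduli space
$\Delta_{g,n}$ of tropical curves. This note concerns the problem of
deciding when $\Delta_{g,n}$ has rational homology in its top dimension,
which is the trivalent part of Kontsevich's graph homology \cite{kon}.
The answer is known in genus zero and one, see \cite{cgp2}. Genus two was
studied by Chan \cite{chan}, and finitely many further cases have been
computed by machine, see Brun and Willwacher \cite{bw}. To our knowledge,
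there was no value of $n$ for which this homology was known to be nonzero
in every genus. Our main theorem solves the problem for all $g$ and all
$n\ge6$. We do not settle it for $n\le5$.

The cycles come from the queer Lie superalgebra. The idea of obtaining
graph cocycles from the odd trace on the queer matrix algebra is
Barannikov's \cite{bar}. Our contribution is the proof that cocycles of this
kind are nonzero on trivalent graphs of every genus. The last section
treats an example without marked points, where this method does not apply,
by means of the K3 divisor of Farkas and Popa \cite{fp}.

\section{Trivalent graphs}

A \emph{graph} will be finite and connected, with $n$ legs labeled by
$1,\dots,n$. Legs do not count as edges, and loops and parallel edges are
allowed. The \emph{genus} $g$ is the first Betti number. We assume that
$2g-2+n>0$ and $(g,n)\ne(1,1)$. A trivalent graph has $d=3g-3+n$ edges.

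The \emph{space of trivalent graphs} $\A_{g,n}$ is the $\Q$-vector space
spanned by isomorphism classes of trivalent graphs of genus $g$ with $n$
legs and an ordering of the edges, subject to two relations. First,
reordering the edges multiplies a graph by the sign of the permutation.
Second, let $G$ be a graph with ordered edges which is trivalent except for
one vertex of valence four. That vertex can be split into two trivalent
vertices in three ways. If $\Gamma_1,\Gamma_2,\Gamma_3$ are the resulting
graphs, each with the new edge placed last, we impose the \emph{IHX
relation}
\[
\Gamma_1+\Gamma_2+\Gamma_3=0.
\]

A graph with parallel edges vanishes by the first relation. A graph with a
loop then vanishes by the IHX relation at the edge to which the loop is
attached. Thus $\A_{g,n}$ is the cokernel of the last differential in the
reduced cellular cochain complex of $\Delta_{g,n}$, a space of dimension
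$d-1$. The identification of \cite{cgp1,cgp2} reads
\begin{equation}
\label{top}
\A_{g,n}^*\cong\widetilde H_{d-1}(\Delta_{g,n};\Q)
\cong\Gr^W_{2d}H^d(\M_{g,n};\Q).
\end{equation}
We will bound $\dim\A_{g,n}$ from below by mapping $\A_{g,n}$ to a space of
tensors.

\section{The queer Lie superalgebra and graph tensors}

Tensor products of maps and permutations of factors of super vector spaces
are taken with the Koszul sign rule. The same rule is understood whenever
the variables of a multilinear form are written out of order. A sign $\pm$
in an identity between maps does not depend on their arguments.

Let $Q=\Q[c]/(c^2-1)$, with $c$ odd. The \emph{queer Lie superalgebra} $\g$
is the algebra of $N\times N$ matrices over $Q$ with the supercommutator.
The \emph{odd trace} is defined by $\otr(x+yc)=\tr y$ for rational matrices
$x$ and $y$. It vanishes on supercommutators. Hence the odd bilinear form
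$B(x,y)=\otr(xy)$ is symmetric, and the odd trilinear form
$\mu(x,y,z)=\otr([x,y]z)$ is antisymmetric. In terms of the matrix units
$E_{kl}$, put
\[
\Omega=\sum_{k,l}\bigl(E_{kl}\otimes E_{lk}c-E_{kl}c\otimes E_{lk}\bigr).
\]
This is an odd antisymmetric tensor, which we regard as a map
$\Q\to\g\otimes\g$. Since $(\id\otimes\Omega)(x)=(-1)^{|x|}x\otimes\Omega$,
we have $(B\otimes\id)(\id\otimes\Omega)=-\id$. In particular, $B$ is
nondegenerate and
\begin{equation}
\label{bracket}
(\mu\otimes\id)(\id\otimes\id\otimes\Omega)=-[\ ,\ ].
\end{equation}

Given a trivalent graph $\Gamma$, place $\mu$ at each vertex and $\Omega$
on each edge, and contract. The result is a multilinear form
$t_\Gamma:\g^{\otimes n}\to\Q$, the \emph{tensor of the graph}, which is
well defined up to sign. Let $T_{g,n}$ be the span of the tensors of all
trivalent graphs of genus $g$ with $n$ legs. Let $\Omega_{ij}$ be the odd
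operator on $\g^{\otimes n}$ in which the two factors of $\Omega$ act by
$\ad$ in the places $i$ and $j$.

\begin{prop}
\label{tensors}
We have $\dim\A_{g,n}\ge\dim T_{g,n}$. If $t\in T_{g,n}$ and $i\ne j$, then
$t\circ\Omega_{ij}\in T_{g+1,n}$.
\end{prop}

\begin{proof}
1. To fix the signs, let $U$ be $\g$ with its parity reversed and
$s:U\to\g$ the odd identity map. For a permutation $\sigma$ of $k$ factors,
\begin{equation}
\label{shift}
s^{\otimes k}\sigma=\sgn(\sigma)\,\sigma s^{\otimes k}.
\end{equation}
Therefore $\tilde\mu=\mu\circ s^{\otimes3}$ is even and symmetric, while
$\tilde\Omega=(s^{-1}\otimes s^{-1})\Omega$ is odd and symmetric. For a
trivalent graph with $v$ vertices and $d$ ordered edges, set
\[
\tilde t_\Gamma=\tilde\mu^{\otimes v}\circ\sigma_\Gamma\circ
\bigl(\id^{\otimes n}\otimes\tilde\Omega^{\otimes d}\bigr),
\]
where $\sigma_\Gamma$ takes each leg and half-edge to its vertex. This
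depends neither on the order of the vertices, nor on the order of the
half-edges at a vertex, nor on the directions of the edges. It is
alternating in the order of the edges. By \eqref{shift},
$\tilde t_\Gamma=\pm t_\Gamma\circ s^{\otimes n}$.

Contraction is linear in the tensor placed at a vertex, so it suffices to
check the IHX relation for the three trees with four legs. By
\eqref{bracket}, one of them has the tensor $\pm\otr([[x_1,x_2],x_3]x_4)$.
The other two are obtained by cyclically permuting the first three legs.
These permutations are even and so commute with $s^{\otimes4}$. The IHX
relation for $\tilde t$ is therefore the Jacobi identity. Thus
$\Gamma\mapsto\tilde t_\Gamma$ is a linear map on $\A_{g,n}$ with image
isomorphic to $T_{g,n}$.

2. Insert a new vertex in each of the legs $i$ and $j$ of $\Gamma$ and join
the two new vertices by an edge. The new graph $\Gamma'$ has genus $g+1$.
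Applying \eqref{bracket} at both new vertices gives
$t_{\Gamma'}=\pm t_\Gamma\circ\Omega_{ij}$.
\end{proof}

We need an operator that raises the genus and can be applied any number of
times without giving zero. We use the odd Jucys--Murphy element
\[
L=\Omega_{13}+\Omega_{23},
\]
which is familiar from the representation theory of $\g$, cf.\ \cite{hks}.
Assume $N\ge6$. Let $W\subset\g^{\otimes3}$ be the span of the tensors
\begin{equation}
\label{basis}
E_{a_1b_1}c^{\eta_1}\otimes E_{a_2b_2}c^{\eta_2}\otimes
E_{a_3b_3}c^{\eta_3},
\end{equation}
where $\{a_1,a_2,a_3\}=\{1,2,3\}$, $\{b_1,b_2,b_3\}=\{4,5,6\}$, and
$\eta_i\in\{0,1\}$.

\begin{prop}
\label{ladder}
The operators $\Omega_{13}$ and $\Omega_{23}$ preserve $W$ and square to
zero on it. Their sum $L$ is not nilpotent on $W$.
\end{prop}

\begin{proof}
1. Identify $W$ with $\Q[S_3]\otimes\Q[S_3]\otimes Q^{\otimes3}$, the three
factors recording the rows, the columns, and the powers of $c$ in
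\eqref{basis}. Let $r_{ij}$ interchange $a_i$ and $a_j$, and let
$\bar r_{ij}$ interchange $b_i$ and $b_j$. Neither acts on $Q^{\otimes3}$.
Let $c_i$ and $\bar c_i$ be the odd operators $y\mapsto cy$ and
$y\mapsto(-1)^{|y|}yc$ in the $i$th copy of $Q$. These six operators
anticommute with each other, commute with the $r$'s and $\bar r$'s, and
satisfy $c_i^2=1$ and $\bar c_i^2=-1$.

The operator $\ad(E_{kl}c^\epsilon)$ kills every factor of \eqref{basis}
unless $l\in\{1,2,3\}$ or $k\in\{4,5,6\}$. So a term of $\Omega$ can act
nontrivially only if $k,l\in\{1,2,3\}$ or $k,l\in\{4,5,6\}$. In the first
case $\ad$ is left multiplication. In the second it is minus right
multiplication, with the Koszul sign. Summing over $k$ and $l$, we find
that on $W$
\[
\Omega_{ij}=(c_j-c_i)\,r_{ij}+(\bar c_j-\bar c_i)\,\bar r_{ij}.
\]
The two summands anticommute and have squares $2$ and $-2$. Hence
$\Omega_{ij}^2=0$.

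2. Put $\alpha=c_3-c_1$, $\beta=c_3-c_2$, and $\gamma=r_{13}r_{23}$, and
define $\bar\alpha,\bar\beta,\bar\gamma$ in the same way. Then
\[
L^2=\Omega_{13}\Omega_{23}+\Omega_{23}\Omega_{13}
=\alpha\beta\,\gamma+\beta\alpha\,\gamma^{-1}
+\bar\alpha\bar\beta\,\bar\gamma+\bar\beta\bar\alpha\,\bar\gamma^{-1}.
\]
Here $\gamma$ and $\bar\gamma$ are 3-cycles in the two factors of
$S_3\times S_3$. Square this expression and take its ordinary trace on $W$.
In the regular representation only the identity element of $S_3\times S_3$
contributes, and its coefficient in $L^4$ is
\[
2\alpha^2\beta^2+2\bar\alpha^2\bar\beta^2=16.
\]
Thus $\tr L^4=16\dim W\ne0$.
\end{proof}

\section{Top-weight classes}

In the two lowest genera the ranks are known exactly.

\begin{thm}[see \cite{cgp2}]
For $n\ge3$, the space $\A_{0,n}$ has dimension $(n-2)!$ and the space
$\A_{1,n}$ has dimension $(n-1)!/2$.
\end{thm}

How much of this persists when $n$ is fixed and the genus grows?

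\begin{thm}
\label{main}
For every $g\ge0$ and every $n\ge6$,
\[
\Gr^W_{6g-6+2n}H^{3g-3+n}(\M_{g,n};\Q)\cong
\widetilde H_{3g-4+n}(\Delta_{g,n};\Q)\ne0.
\]
If $n\ge7$, the dimension of this space is at least
\[
\frac{(n-4)!\,(n-5)(n-6)}{12}.
\]
\end{thm}

\begin{proof}
Take $N=n$. By \eqref{top} and Proposition~\ref{tensors}, it suffices to
bound from below the dimension of the space $T_{0,n}\circ L^g\subset
T_{g,n}$.

1. Let $n=6$, and put $b=B(x_1,x_4)B(x_2,x_5)B(x_3,x_6)$. Each of the forms
$b\circ\Omega_{13}\Omega_{23}$ and $b\circ\Omega_{23}\Omega_{13}$ is, up to
sign, the tensor of a tree, namely three strands joined by two rungs. So
\[
b\circ(\Omega_{13}\Omega_{23}+\Omega_{23}\Omega_{13})L^g\in T_{g,6}.
\]
On $W\otimes\g^{\otimes3}$ this form equals $b\circ L^{g+2}$. It is nonzero,
because $B$ is nondegenerate and $L$ is not nilpotent on $W$.

2. Let $n\ge7$. For each ordering $i_1,\dots,i_{n-2}$ of $1,\dots,n-2$, the
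form
\begin{equation}
\label{comb}
\otr\bigl([\dots[[x_{n-1},x_{i_1}],x_{i_2}],\dots,x_{i_{n-2}}]\,x_n\bigr)
\end{equation}
belongs to $T_{0,n}$ by \eqref{bracket}. Expanding the brackets writes it
as a signed sum of odd traces of cyclic words in $1,\dots,n$. In exactly
one term is the letter $n$ immediately followed by $n-1$, namely in
$(n-1,i_1,\dots,i_{n-2},n)$. Call this the \emph{leading word}. Every
cyclic word in which $n$ is immediately followed by $n-1$ is the leading
word of one of the forms \eqref{comb}.

Let $\mathcal S$ be the set of ways to arrange the letters $4,\dots,n$ into
an unordered triple of nonempty words, with $n$ immediately followed by
$n-1$ within one word. Treating this pair as a single letter, we count
\[
|\mathcal S|=\frac{(n-4)!}{3!}\binom{n-5}{2},
\]
which is the number in the theorem. For each $S\in\mathcal S$, choose an
ordering $u_1,u_2,u_3$ of its words, and let $t_S$ be the form \eqref{comb}
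with leading word
\begin{equation}
\label{word}
(1,\,u_1,\,2,\,u_2,\,3,\,u_3).
\end{equation}

By Proposition~\ref{ladder}, there is a nonzero vector $m\in L^gW$. For each
$S$ we will find $y_S\in\g^{\otimes(n-3)}$ such that
$t_{S'}(m\otimes y_S)$ is nonzero exactly when $S'=S$. This will show that
the forms $t_S\circ L^g$ are linearly independent.

3. Choose row and column indices $a_i,b_i$ for which the coefficients
$m_\eta$, $\eta\in\{0,1\}^3$, of the tensors \eqref{basis} in $m$ are not all
zero. Put $a_4=a_1$. For the consecutive letters of $u_i$, substitute a
chain of matrix units
\[
E_{b_ik_1}c^{\epsilon_i},\quad E_{k_1k_2},\quad\dots,\quad
E_{k_la_{i+1}},
\]
which reduces to $E_{b_ia_{i+1}}c^{\epsilon_i}$ if $u_i$ has one letter. The
three chains have $n-6$ intermediate indices in all, and we take these to
be $7,\dots,n$, each used once. The exponents $\epsilon_i\in\{0,1\}$ will be
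chosen below. This defines $y_S$.

Suppose that the odd trace of a cyclic word is nonzero on $W\otimes y_S$.
The intermediate indices force $u_1$, $u_2$, and $u_3$ to be subwords of it.
The indices $1,\dots,6$ force these subwords to alternate with the letters
$1,2,3$. In particular, $n$ is immediately followed by $n-1$. If the word
occurs in $t_{S'}$, it must therefore be the leading word, and $S'=S$.

It remains to evaluate the word \eqref{word} on $m\otimes y_S$. Only the
chosen row and column indices contribute. Up to an overall sign, the
result is
\begin{equation}
\label{fourier}
\sum_\eta(-1)^{\epsilon_1(\eta_2+\eta_3)+\epsilon_2\eta_3}\,m_\eta,
\end{equation}
where the sum is over those $\eta$ for which $\sum\eta_i+\sum\epsilon_i$ is
odd. Fix a parity of $\sum\eta_i$ for which some $m_\eta$ is nonzero. On the
four vectors $\eta$ of that parity, the functions $\eta_2+\eta_3$ and
$\eta_3$ are coordinates modulo 2. By Fourier inversion, the signed sum
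over these four vectors is nonzero for some $\epsilon_1,\epsilon_2$. Finally,
choose $\epsilon_3$ so that \eqref{fourier} runs over this parity. Then
$t_S(m\otimes y_S)\ne0$, as required.
\end{proof}

\begin{rem}
Some restriction on $n$ is necessary: $\A_{2,3}=0$ by \cite{chan}. We do not
know whether $\A_{g,4}$ and $\A_{g,5}$ are nonzero for every $g$.
\end{rem}

\section{The K3 class}

The argument above uses the legs in an essential way. In this section we
construct a functional on $\A_{10,0}$ from algebraic geometry. We work on
the stack $\Mbar_{10}$ over $\C$, with Hodge class $\lambda$ and boundary
$\delta=\delta_0+\dots+\delta_5$. Its Picard group is free on $\lambda$ and
the $\delta_i$ \cite{ac}. Its canonical class is $13\lambda-2\delta$
\cite{hm}, so the bundle $\omega$ of top forms with logarithmic poles along
the boundary has class $13\lambda-\delta$.

\begin{thm}[Farkas and Popa \cite{fp}]
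\label{fp}
The closure $\Kbar$ of the locus of smooth curves of genus $10$ lying on a
K3 surface is a divisor of class
\[
7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-B_5\delta_5,
\qquad B_5\ge6.
\]
\end{thm}

A trivalent graph $\Gamma$ without legs is the dual graph of a unique stable
curve $C_\Gamma$ with rational components, its \emph{graph curve}.

\begin{thm}
\label{k3}
There is a linear functional $w:\A_{10,0}\to\C$ such that $w(\Gamma)\ne0$ if
and only if $\Gamma$ has no separating edge and $C_\Gamma\notin\Kbar$.
\end{thm}

\begin{proof}
1. By Theorem~\ref{fp}, the bundle $\omega\otimes\lambda^{-6}$, of class
$7\lambda-\delta$, has a section $f$ whose zero set is the union of $\Kbar$
and $\delta_1,\dots,\delta_5$. Local equations $q_e$ for the branches of the
boundary, one for each edge, form a coordinate system at $C_\Gamma$. An
ordering of the edges gives a generator $\bigwedge_e dq_e/q_e$ of the fiber
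of $\omega$, which is independent of the choice of the $q_e$. Residues at
the nodes identify the fiber of the Hodge bundle with $H_1(\Gamma;\C)$. The
integral lattice then gives a canonical generator of the fiber of
$\lambda^2$. Define $w(\Gamma)$ to be the value of $f$ with respect to these
generators. It is invariant under isomorphisms, is alternating in the
edges, and vanishes exactly as stated.

2. Let $G,\Gamma_1,\Gamma_2,\Gamma_3$ be as in the IHX relation. Gluing
according to $G$ gives a map $\iota:\Mbar_{0,4}=\mathbb P^1\to\Mbar_{10}$,
which takes $0,1,\infty$ to the curves $C_{\Gamma_i}$. The Hodge bundle pulls
back to the constant bundle with fiber $H_1(G;\C)$, compatibly with the
identifications $H_1(\Gamma_i;\mathbb Z)=H_1(G;\mathbb Z)$. Taking residues
along the branches of the boundary given by the ordered edges of $G$
identifies $\iota^*\omega$ with $\Omega^1_{\mathbb P^1}(0+1+\infty)$. Thus
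$\iota^*f$ is a 1-form on $\mathbb P^1$ with at most simple poles at
$0,1,\infty$. Up to a common sign, its residues are the numbers
$w(\Gamma_i)$. Their sum is zero by the residue theorem.
\end{proof}

\begin{rem}
The Gaussian map of a hyperplane section of a K3 surface is not surjective
\cite{wahl}. On the other hand, Ciliberto, Harris, and Miranda \cite{chm}
found a 3-connected graph curve of genus 10 at which, and hence near
which, it is surjective. So $w\ne0$. The space $\A_{10,0}$ was already known
by computer to be one-dimensional, see \cite{bw}. Together with that
computation, Theorem~\ref{k3} shows that a trivalent graph of genus 10
without separating edges vanishes in $\A_{10,0}$ exactly when its graph
curve is a limit of curves on K3 surfaces.
\end{rem}

\end{document}
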